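\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\uC}{\underline{\mathbf{C}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\uE}{\underline{\mathbf{E}}}
\newcommand{\limh}{\operatorname*{l.i.m.}_{h\downarrow 0}}

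\title{Edges of mixed orthogonality graphs for continuous-time\\
state space models: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fasen-Hartmann and Schenk characterised the edges of the (local) orthogonality
graph of an invertible L\'evy-driven state space model by the parameters of its
controller canonical form. We give a short, self-contained proof of their result
under the same assumptions. It rests on one criterion: a linear function of the
state lies in the linear past of a subprocess if and only if certain entries of
an explicit rational vector vanish. Necessity follows by testing against
exponentially weighted noise, and sufficiency from Cramer's rule. The known
conditions for the directed edges are the Laurent coefficients of these entries.
The edge characterisations thus need neither a reconstruction of the state from
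the output, nor sample path estimates, nor spectral theory. We also express all
four types of edges by the transfer function.
\end{abstract}

\section{Introduction}\label{sec:intro}

A continuous-time state space model links an $\R^k$-valued L\'evy process $L$ to
an observed $\R^k$-valued process $Y$ through
\begin{equation}\label{eq:model}
 dX(t)=\bA X(t)\,dt+\bB\,dL(t),\qquad Y(t)=\bC X(t).
\end{equation}
The multivariate continuous-time ARMA (MCARMA) processes of \citet{MS07} are of
this type. To display the linear dependence between the components of a
stationary process, \citet{FS25} introduced the \textsl{orthogonality graph} and
the \textsl{local orthogonality graph}, in analogy with the discrete-time graphs
of \citet{E07}. Arrows stand for (local) Granger causality and undirected edges
for (local) contemporaneous correlation. The main result of \citet{FS24},
henceforth FS, determines both graphs for \textsl{invertible controller canonical
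state space} (ICCSS) processes by finitely many equations in the model
parameters. It consists of Theorem~4.3 of FS for the directed edges and
Proposition~4.6 of FS for the undirected edges; we use the numbering of the arXiv
version. The purpose of this paper is to give a simpler proof.

The proof in FS, the only one known to us, has three stages. First, the state is
reconstructed from the output by an integral over the infinite past, following
\citet{BS13}. This integral is shown to converge almost surely, by a sample path
bound of \citet{BL15}, and then in mean square, by a maximal inequality. Secondly,
it is used to represent the process, its highest derivative and their projections
on the pasts of subprocesses. Thirdly, the coefficients of one component are shown
to vanish. This stage uses the spectral representation and the linear independence
of the pasts of the components, which is deduced from a condition on the spectral
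density with the help of \citet{FS25}.

We replace all three stages by one observation. To decide whether a random
variable lies in a closed subspace, it suffices to test it against the orthogonal
complement. For a test variable $\xi$, the covariances of $X(s)$ and of $Y(s)$ with
$\xi$ are bounded deterministic functions of $s$, related by a differential
equation with constant coefficients. Elementary arguments for this equation show
that $c^\top X(t)$ lies in the past of the components other than $Y_a$ exactly
when a certain rational function $c^\top G(z)e_a$ is zero
(Theorem~\ref{thm:key}). Expanding $G$ at infinity gives the conditions of FS.

Several ingredients are classical. The connection between the zeros of a transfer
function and the part of the state that lies in the output space is a theme of
stochastic realisation theory; see \citet{LMP95}. Exponential inputs are the
standard probe for such zeros \citep{MK76}, and our test variables are the
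time-domain form of the reproducing kernels of the Hardy space of a half-plane.
Eliminating variables with polynomial matrices is standard in systems theory
\citep{PW98}. In discrete time, non-causality has been characterised by
\citet{BDR94} for ARMA models and by \citet{DR98} at all horizons. For state space
models, \citet{BaS15} obtain a finite criterion from the inverse transfer function
and the Cayley--Hamilton theorem; see also \citet{S16}. In continuous time,
\citet{CR96} study local and global non-causality, and \citet{BNPR19} derive an
autoregressive representation and a prediction formula for invertible MCARMA
processes. Our contribution is the criterion for subprocesses in
Theorem~\ref{thm:key} and the resulting proof of the theorem of FS.

Section~\ref{sec:prelim} recalls the graphs and the model.
Section~\ref{sec:proj} states the criterion and its consequences for orthogonal
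projections, and Section~\ref{sec:graphs} the characterisations of the edges. All
proofs are in Section~\ref{sec:proofs}. They use no result of FS or of
\citet{FS25}.

\subsection*{Notation}
We write $V=\{1,\dots,k\}$, $e_a$ for the $a$-th unit vector of $\R^k$, and $I$
for an identity matrix, with its size as an index where needed. The space $L^2$ of
complex square-integrable random variables has the inner product
$\E[\zeta\bar\xi]$, and $P_{\cL}$ is the orthogonal projection on a closed
subspace $\cL$, applied to vectors componentwise. Mean-square limits and
derivatives are denoted by l.i.m.\ and $D$, and the ordinary derivative by
$\partial$. For rational functions, $\equiv$ means equality for all values of the
variables outside the poles. Finally,
\[
 \Pi_n(z)=(I_k,\,zI_k,\,\dots,\,z^{n-1}I_k)^\top
\]
is a matrix polynomial of size $kn\times k$.

\section{Preliminaries}\label{sec:prelim}

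\subsection{The two graphs}

Let $Y$ be a centred, weakly stationary, mean-square continuous process in
$\R^k$. For $S\subseteq V$, the \textsl{linear past} $\cL_S(t)$ is the closed span
in $L^2$ of $\{Y_v(s):v\in S,\ s\le t\}$. Let $j_v$ be the order of the highest
mean-square derivative of $Y_v$, and put
\[
 \Delta_v(t,h)=h^{-1}\big(D^{j_v}Y_v(t+h)-D^{j_v}Y_v(t)\big),\qquad h>0.
\]
For $\zeta\in L^2$, let $U_t\zeta=\zeta-P_{\cL_V(t)}\zeta$ be the prediction error.
The following relations are those of FS, Definitions 2.1 and 2.3. They are always
taken with respect to the full process $Y_V$, which we omit from the notation.

\begin{definition}\label{def:edges}
Let $a,b\in V$ with $a\ne b$. Each condition below is required for all $t\in\R$.
\begin{itemize}
\item[(a)] \textsl{Granger non-causality}, $Y_a\nrightarrow Y_b$:
\[
 P_{\cL_V(t)}Y_b(t+h)=P_{\cL_{V\setminus\{a\}}(t)}Y_b(t+h),\qquad 0\le h\le1.
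\]
\item[(b)] \textsl{Local Granger non-causality}, $Y_a\nrightarrow_0 Y_b$:
\[
 \limh P_{\cL_V(t)}\Delta_b(t,h)=\limh P_{\cL_{V\setminus\{a\}}(t)}\Delta_b(t,h).
\]
\item[(c)] \textsl{Contemporaneous uncorrelatedness}, $Y_a\nsim Y_b$:
\[
 \E\Big[U_tY_a(t+h)\,\overline{U_tY_b(t+\tilde h)}\Big]=0,\qquad 0\le h,\tilde h\le1.
\]
\item[(d)] \textsl{Local contemporaneous uncorrelatedness}, $Y_a\nsim_0 Y_b$:
\[
 \lim_{h\downarrow0}h^{-1}
 \E\Big[U_tD^{j_a}Y_a(t+h)\,\overline{U_tD^{j_b}Y_b(t+h)}\Big]=0.
\]
\end{itemize}
The \textsl{orthogonality graph} on $V$ has an arrow from $a$ to $b$ unless (a)
holds, and an undirected edge between $a$ and $b$ unless (c) holds. The
\textsl{local orthogonality graph} is built in the same way from (b) and (d).
\end{definition}

The Markov properties of these graphs are derived in \citet{FS25} under the
following assumption. We verify it in Proposition~\ref{prop:A}, but our proof of
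the edge characterisations does not use it.

\begin{assumptionA}
\begin{itemize}
\item[(A.1)] $Y$ is centred, weakly stationary and mean-square continuous.
\item[(A.2)] $Y$ has a spectral density $f(\lambda)>0$, and there is
$\varepsilon\in(0,1)$ such that, for disjoint $S,T\subseteq V$ and almost all
$\lambda$, the submatrices of $f=f(\lambda)$ satisfy
\[
 f_{SS}^{-1/2}f_{ST}f_{TT}^{-1}f_{TS}f_{SS}^{-1/2}\le(1-\varepsilon)I.
\]
\item[(A.3)] For each $t$, $P_{\cL_V(t)}Y(t+h)\to0$ in mean square as $h\to\infty$.
\end{itemize}
\end{assumptionA}

\subsection{ICCSS processes}

Let $L=(L(t))_{t\in\R}$ be a centred, square-integrable L\'evy process in $\R^k$
with $\Sigma_L=\E[L(1)L(1)^\top]>0$. For real, square-integrable, deterministic
matrix functions $F_1,F_2$ we have the isometry
\begin{equation}\label{eq:iso}
 \E\Big[\int F_1\,dL\,\Big(\int F_2\,dL\Big)^{\!\top}\Big]
 =\int F_1(u)\Sigma_LF_2(u)^\top du.
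\end{equation}
Fix integers $p>q>0$, put $r=p-q$, and consider polynomials
\[
 P(z)=I_kz^p+A_1z^{p-1}+\dots+A_p,\qquad Q(z)=C_0+C_1z+\dots+C_qz^q
\]
with real $k\times k$ coefficients such that
\begin{equation}\label{eq:stable}
 \det C_q\ne0,\qquad \det P(z)\ne0\ \text{ and }\ \det Q(z)\neq0
 \quad\text{for }\operatorname{Re}z\ge0.
\end{equation}
In terms of $k\times k$ blocks, define the $kp\times kp$ matrix $\bA$, the
$kq\times kq$ matrix $\Lambda$, and the matching columns $\bB$ and $\Theta$ by
\begin{align*}
 \bA&=\begin{pmatrix}0&I_{k(p-1)}\\-A_p&(-A_{p-1},\dots,-A_1)\end{pmatrix},&
 \bB&=\begin{pmatrix}0\\I_k\end{pmatrix},\\
 \Lambda&=\begin{pmatrix}0&I_{k(q-1)}\\-C_q^{-1}C_0&-C_q^{-1}(C_1,\dots,C_{q-1})\end{pmatrix},&
 \Theta&=\begin{pmatrix}0\\C_q^{-1}\end{pmatrix}.
\end{align*}
Define also the $k\times kp$ matrices
\[
 \bC=(C_0,\dots,C_q,0,\dots,0),\qquad \uC=(0,\dots,0,C_0,\dots,C_q).
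\]
Block multiplication gives
\begin{equation}\label{eq:comp}
 (zI-\bA)\Pi_p(z)=\bB P(z),\qquad \bC\,\Pi_p(z)=Q(z),\qquad
 (zI-\Lambda)\Pi_q(z)=\Theta Q(z).
\end{equation}
Hence the transfer function is $H(z)=\bC(zI-\bA)^{-1}\bB=Q(z)P(z)^{-1}$. An
eigenvector of $\bA$ with eigenvalue $z$ has the form $\Pi_p(z)v$ with $P(z)v=0$.
So all eigenvalues of $\bA$ have negative real part, and \eqref{eq:model} has the
stationary solution
\[
 X(t)=\int_{-\infty}^te^{\bA(t-u)}\bB\,dL(u),\qquad Y(t)=\bC X(t).
\]
We call $Y$ an \textsl{ICCSS$(p,q)$ process}. FS also require $P$ and $Q$ to be
right coprime, which makes the parametrisation unique; we do not need this. From
now on, $Y$ is an ICCSS$(p,q)$ process.

For $h\ge0$, splitting the integral at $t$ gives
\begin{equation}\label{eq:split}
 X(t+h)=e^{\bA h}X(t)+\eta(t,h),\qquad
 \eta(t,h)=\int_t^{t+h}e^{\bA(t+h-u)}\bB\,dL(u).
\end{equation}
By \eqref{eq:iso}, $\eta(t,h)$ is orthogonal to $X(s)$ for $s\le t$, and
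\begin{equation}\label{eq:cov}
 \E\big[\eta(t,h)\eta(t,\tilde h)^\top\big]
 =\int_0^{\min(h,\tilde h)}e^{\bA(h-s)}\bB\Sigma_L\bB^\top e^{\bA^\top(\tilde h-s)}\,ds.
\end{equation}
Let $X^{(1)},\dots,X^{(p)}$ be the $k$-dimensional blocks of $X$. The next lemma
records the well-known smoothness of the model.

\begin{lemma}\label{lem:smooth}
The process $X$ is mean-square continuous, $X=\Pi_p(D)X^{(1)}$ and
$D^{r-1}Y=\uC X$. Moreover, $j_v=r-1$ for every $v\in V$, and
\begin{equation}\label{eq:short}
 \lim_{h\downarrow0}h^{-1}\,\uC\,\E\big[\eta(t,h)\eta(t,h)^\top\big]\uC^\top
 =C_q\Sigma_LC_q^\top.
\end{equation}
\end{lemma}

\section{Linear pasts and orthogonal projections}\label{sec:proj}

The central object is the rational $kp\times k$ matrix
\begin{equation}\label{eq:G}
 G(z)=\Pi_p(z)Q(z)^{-1}=(zI-\bA)^{-1}\bB H(z)^{-1},
\end{equation}
where the second equality comes from \eqref{eq:comp}. Note that $\bC G(z)\equiv I_k$.

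\begin{theorem}\label{thm:key}
Let $c\in\R^{kp}$, $S\subseteq V$ and $t\in\R$. Then
\[
 c^\top X(t)\in\cL_S(t)\quad\Longleftrightarrow\quad
 c^\top G(z)e_a\equiv0\ \text{ for all }a\in V\setminus S.
\]
\end{theorem}

For $S=V$ the condition on the right is empty, so the whole state lies in the past
of the output. This gives the only projections that we need (compare FS,
Corollary~3.11).

\begin{corollary}\label{cor:proj}
For $t\in\R$, $h\ge0$ and $b\in V$,
\[
 P_{\cL_V(t)}X(t+h)=e^{\bA h}X(t)\qquad\text{and}\qquad
 \limh P_{\cL_V(t)}\Delta_b(t,h)=e_b^\top\uC\bA X(t).
\]
In particular, $U_tX(t+h)=\eta(t,h)$.
\end{corollary}

To state the Laurent expansion of $G$, let $\bE_j$ be the $j$-th block column of
$I_{kp}$, let $\bE=(\bE_1,\dots,\bE_q)$, and let $\uE$ be the last block column of
$I_{kq}$. Put
\begin{equation}\label{eq:K}
 K=\bE+\sum_{j=1}^{r}\bE_{q+j}\uE^\top\Lambda^j,\qquad
 K_m=\sum_{j=m+1}^{r}\bE_{q+j}\uE^\top\Lambda^{j-1-m},\quad 0\le m<r.
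\end{equation}
These are the matrices that appear in Theorem~4.3 of FS.

\begin{lemma}\label{lem:laurent}
For all sufficiently large $|z|$,
\[
 G(z)=\sum_{m=0}^{r-1}K_m\Theta\,z^m+\sum_{\beta=0}^\infty K\Lambda^\beta\Theta\,z^{-\beta-1}.
\]
\end{lemma}

\section{Edges of the orthogonality graphs of ICCSS processes}\label{sec:graphs}

Throughout this section, $a,b\in V$ and $a\ne b$. The next two theorems are the
main result of FS. We begin with the directed edges.

\begin{theorem}[FS, Theorem 4.3]\label{thm:dir}
\leavevmode
\begin{itemize}
\item[(a)] $Y_a\nrightarrow Y_b$ if and only if
\[
 e_b^\top\bC\bA^\alpha K\Lambda^\beta\Theta e_a=0\quad\text{and}\quad
 e_b^\top\bC\bA^\alpha K_m\Theta e_a=0
\]
for $0\le\alpha<kp$, $0\le\beta<kq$ and $0\le m<p-q$.
\item[(b)] $Y_a\nrightarrow_0Y_b$ if and only if
\[
 e_b^\top\uC\bA K\Lambda^\beta\Theta e_a=0\quad\text{and}\quad
 e_b^\top\uC\bA K_m\Theta e_a=0
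\]
for $0\le\beta<kq$ and $0\le m<p-q$.
\end{itemize}
\end{theorem}

\begin{theorem}[FS, Proposition 4.6]\label{thm:undir}
\leavevmode
\begin{itemize}
\item[(a)] $Y_a\nsim Y_b$ if and only if
\[
 \int_0^{\min(h,\tilde h)}e_a^\top\bC e^{\bA(h-s)}\bB\Sigma_L\bB^\top
 e^{\bA^\top(\tilde h-s)}\bC^\top e_b\,ds=0,\qquad0\le h,\tilde h\le1,
\]
and this holds if and only if
\[
 e_a^\top\bC\bA^\alpha\bB\Sigma_L\bB^\top(\bA^\top)^\beta\bC^\top e_b=0,
 \qquad 0\le\alpha,\beta<kp.
\]
\item[(b)] $Y_a\nsim_0Y_b$ if and only if
$e_a^\top\uC\bB\Sigma_L\bB^\top\uC^\top e_b=e_a^\top C_q\Sigma_LC_q^\top e_b=0$.
\end{itemize}
\end{theorem}

For completeness, we also give a direct proof that the general theory applies.

\begin{proposition}[FS, Theorem 4.1]\label{prop:A}
Every ICCSS$(p,q)$ process with $\Sigma_L>0$ satisfies Assumption~A.
\end{proposition}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(a)] By \eqref{eq:CH} below, in Theorem~\ref{thm:dir} one may replace
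$\bA^\alpha$ by $e^{\bA h}$, $0\le h\le1$, and $\Lambda^\beta$ by $e^{\Lambda s}$,
$s\ge0$. This gives Proposition~4.4 of FS.
\item[(b)] For any process satisfying Assumption~A, both graphs have the pairwise,
local and block-recursive Markov properties, and the orthogonality graph also has
the global AMP and global Granger-causal Markov properties
\citep[Section~5]{FS25}. As in FS, this general result applies through
Proposition~\ref{prop:A}. We neither use nor reprove it.
\end{itemize}
\end{remark}

If $G$ is left unexpanded, each edge is described by a single matrix entry. The
first two statements below are continuous-time counterparts of the discrete-time
criteria mentioned in the introduction.

\begin{corollary}\label{cor:tf}
With $w$ and $z$ as independent variables,
\begin{align*}
 Y_a\nrightarrow Y_b\ &\Longleftrightarrow\ e_b^\top H(w)H(z)^{-1}e_a\equiv0,&
 Y_a\nrightarrow_0Y_b\ &\Longleftrightarrow\ e_b^\top C_qH(z)^{-1}e_a\equiv0,\\
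 Y_a\nsim Y_b\ &\Longleftrightarrow\ e_a^\top H(w)\Sigma_LH(z)^\top e_b\equiv0,&
 Y_a\nsim_0Y_b\ &\Longleftrightarrow\ e_a^\top C_q\Sigma_LC_q^\top e_b=0.
\end{align*}
\end{corollary}

\begin{example}
The running example of FS has $k=3$, $\Sigma_L=I_3$, $Q(z)=(z+1)C_1$ and
$P(z)=\pi(z)I_3+e_3e_2^\top$, where
\[
 \pi(z)=z^2+z+1,\qquad
 C_1=\begin{pmatrix}1&-1&0\\1&1&0\\1&1&1\end{pmatrix},\qquad
 C_1C_1^\top=\begin{pmatrix}2&0&0\\0&2&2\\0&2&3\end{pmatrix}.
\]
The matrix $J=C_1e_3e_2^\top C_1^{-1}=\frac12e_3(e_2-e_1)^\top$ satisfies $J^2=0$, so
\[
 H(z)=\frac{z+1}{\pi(z)}\Big(I-\frac{J}{\pi(z)}\Big)C_1,\qquad
 C_1H(z)^{-1}=\frac{\pi(z)I+J}{z+1}.
\]
Hence both graphs have exactly the arrows $1\to3$ and $2\to3$. Up to a common
scalar factor, the entries $(1,2)$, $(1,3)$ and $(2,3)$ of $H(w)H(z)^\top$ are $0$,
$1/\pi(z)$ and $2-1/\pi(z)$. So the orthogonality graph has the undirected edges
$\{1,3\}$ and $\{2,3\}$, while $C_1C_1^\top$ shows that the local graph has only
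$\{2,3\}$. This agrees with Figure~1 of FS.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Mean-square continuity follows from \eqref{eq:split}, \eqref{eq:cov} and
stationarity. The first $p-1$ block rows of \eqref{eq:model} contain no noise and
read $dX^{(j)}=X^{(j+1)}dt$. Hence $DX^{(j)}=X^{(j+1)}$ for $j<p$, that is,
$X=\Pi_p(D)X^{(1)}$. Differentiating $Y=\sum_{i=0}^qC_iX^{(i+1)}$ exactly $r-1$
times gives $D^{r-1}Y=\uC X$. Since $\uC\bB=C_q$, \eqref{eq:short} follows from
\eqref{eq:cov}. The limit in \eqref{eq:short} is positive definite. By the
orthogonal decomposition \eqref{eq:split}, the difference quotient of
$D^{r-1}Y_v$ therefore has variance at least
$h^{-2}\,\E|e_v^\top\uC\eta(t,h)|^2$, which tends to infinity as $h\downarrow0$.
Thus $j_v=r-1$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proj}}

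\begin{proof}[Proof of Theorem~\ref{thm:key}]
Replacing $L$ by $L(t+\cdot)-L(t)$, we may take $t=0$. For $\xi\in L^2$, define
\[
 x(s)=\E\big[X(s)\bar\xi\,\big],\qquad y(s)=\E\big[Y(s)\bar\xi\,\big]=\bC x(s),
 \qquad s\le0.
\]
Then $\xi\perp\cL_S(0)$ means that $y_v=0$ for all $v\in S$. Since $\cL_S(0)$ is
closed, $c^\top X(0)\in\cL_S(0)$ if and only if $c^\top x(0)=0$ for every such $\xi$.

\smallskip\noindent
\textsl{Necessity.} Let $c^\top X(0)\in\cL_S(0)$, $a\notin S$ and $z>0$. The real
matrix $H(z)$ is invertible by \eqref{eq:stable}. Take
\[
 \xi=\int_{-\infty}^0e^{zu}\big(\Sigma_L^{-1}H(z)^{-1}e_a\big)^{\!\top}dL(u).
\]
By \eqref{eq:iso} and \eqref{eq:G},
\[
 x(s)=\int_{-\infty}^se^{\bA(s-u)}e^{zu}\,du\;\bB H(z)^{-1}e_a=e^{zs}G(z)e_a,
 \qquad y(s)=e^{zs}e_a.
\]
So $\xi\perp\cL_S(0)$, and therefore $c^\top G(z)e_a=c^\top x(0)=0$. A rational
function that vanishes for all $z>0$ is zero.

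\smallskip\noindent
\textsl{Sufficiency.} Let $c^\top G(z)e_a\equiv0$ for all $a\notin S$. Put
$d(z)=\det Q(z)$ and
\[
 N(z)=d(z)\,c^\top G(z)=c^\top\Pi_p(z)\operatorname{adj}Q(z).
\]
This is a row of polynomials with $N_a=0$ for $a\notin S$, and
$N(z)Q(z)=d(z)\,c^\top\Pi_p(z)$.

Let $\xi\perp\cL_S(0)$, and let $w$ be the first block of $x$. By stationarity, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:smooth}, $x$ is bounded and
continuous, and
\begin{equation}\label{eq:ode}
 x=\Pi_p(\partial)w,\qquad y=Q(\partial)w,\qquad y_v=0\ \text{ for }v\in S.
\end{equation}
Let $\mathcal B$ be the space of smooth functions on $(-\infty,0]$ whose
derivatives of every order $n\ge0$ are bounded. Suppose first that the entries of
$w$ lie in $\mathcal B$. Then $c^\top x\in\mathcal B$ and
\[
 d(\partial)\,c^\top x=N(\partial)Q(\partial)w=\sum_{v\in V}N_v(\partial)y_v=0,
\]
because $y_v=0$ for $v\in S$ and $N_v=0$ for $v\notin S$. By \eqref{eq:stable},
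$d(\partial)$ is a non-zero constant times a product of factors $\partial-\mu$ with
$\operatorname{Re}\mu<0$. Each factor maps $\mathcal B$ injectively into itself,
since $e^{\mu s}$ is unbounded as $s\to-\infty$. Hence $c^\top x=0$.

In general, let $\rho$ be smooth with compact support in $(0,\infty)$, and replace
each $\phi\in\{w,x,y\}$ by $s\mapsto\int_0^\infty\rho(u)\phi(s-u)\,du$. This
preserves \eqref{eq:ode} and puts the entries of $w$ in $\mathcal B$. So
$\int_0^\infty\rho(u)\,c^\top x(-u)\,du=0$ for every such $\rho$, and
$c^\top x(0)=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
In \eqref{eq:split}, the entries of $X(t)$ lie in $\cL_V(t)$ by
Theorem~\ref{thm:key}, and those of $\eta(t,h)$ are orthogonal to $\cL_V(t)$. This
gives the projection of $X(t+h)$ and the prediction error. By
Lemma~\ref{lem:smooth},
$P_{\cL_V(t)}\Delta_b(t,h)=e_b^\top\uC\,h^{-1}(e^{\bA h}-I)X(t)$, which converges
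to $e_b^\top\uC\bA X(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laurent}]
Since $\uE^\top\Pi_q(z)=z^{q-1}I_k$, comparison of blocks gives
$\Pi_p(z)=\big(\bE+\sum_{j=1}^rz^j\bE_{q+j}\uE^\top\big)\Pi_q(z)$. By
\eqref{eq:comp}, $\Pi_q(z)Q(z)^{-1}=(zI-\Lambda)^{-1}\Theta$. Hence, for large $|z|$,
\[
 G(z)=\Big(\bE+\sum_{j=1}^rz^j\bE_{q+j}\uE^\top\Big)\sum_{n=0}^\infty\Lambda^n\Theta\,z^{-n-1}.
\]
The power $z^m$, $m\ge0$, arises from $n=j-1-m$. The power $z^{-\beta-1}$ arises
from $n=j+\beta$, where $j=0$ stands for the term $\bE$. The coefficients are thus
$K_m\Theta$ and $K\Lambda^\beta\Theta$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:graphs}}

For an $n\times n$ matrix $M$ and vectors $u,v$, the exponential series, the
Neumann series and the Cayley--Hamilton theorem give
\begin{equation}\label{eq:CH}
\begin{aligned}
 u^\top e^{Mh}v=0\ \ (0\le h\le1)\quad
 &\Longleftrightarrow\quad u^\top M^\alpha v=0\ \ (\alpha\ge0)\\
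 &\Longleftrightarrow\quad u^\top M^\alpha v=0\ \ (0\le\alpha<n)\\
 &\Longleftrightarrow\quad u^\top(wI-M)^{-1}v\equiv0,
\end{aligned}
\end{equation}
and then $u^\top e^{Mh}v=0$ for all $h$.

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $S=V\setminus\{a\}$. The projection $P_{\cL_S(t)}$ is continuous and equals
$P_{\cL_S(t)}P_{\cL_V(t)}$. By Corollary~\ref{cor:proj}, the two sides in
Definition~\ref{def:edges}(a) and (b) are therefore $c^\top X(t)$ and
$P_{\cL_S(t)}c^\top X(t)$, with $c^\top=e_b^\top\bC e^{\bA h}$ in (a) and
$c^\top=e_b^\top\uC\bA$ in (b). They agree exactly when $c^\top X(t)\in\cL_S(t)$.
So Theorem~\ref{thm:key} gives
\begin{align}
 Y_a\nrightarrow Y_b\quad&\Longleftrightarrow\quad
 e_b^\top\bC e^{\bA h}G(z)e_a\equiv0\ \text{ for }0\le h\le1,\label{eq:glob}\\
 Y_a\nrightarrow_0Y_b\quad&\Longleftrightarrow\quad
 e_b^\top\uC\bA G(z)e_a\equiv0.\label{eq:loc}
\end{align}
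A rational function is zero if and only if all its Laurent coefficients at infinity
vanish. By Lemma~\ref{lem:laurent} and \eqref{eq:CH}, $c^\top G(z)e_a\equiv0$ thus
means that $c^\top K\Lambda^\beta\Theta e_a=0$ for $0\le\beta<kq$ and
$c^\top K_m\Theta e_a=0$ for $0\le m<r$. This proves (b). For (a), apply
\eqref{eq:CH} once more to replace $e^{\bA h}$ by $\bA^\alpha$, $0\le\alpha<kp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
(a) Put
$\kappa(h,\tilde h)=e_a^\top\bC e^{\bA h}\bB\Sigma_L\bB^\top e^{\bA^\top\tilde h}\bC^\top e_b$.
By Corollary~\ref{cor:proj} and \eqref{eq:cov}, the covariance in
Definition~\ref{def:edges}(c) is
\[
 \gamma(h,\tilde h)=\int_0^{\min(h,\tilde h)}\kappa(h-s,\tilde h-s)\,ds.
\]
This is the first characterisation. For $0<\delta\le\min(h,\tilde h)$,
\[
 \gamma(h,\tilde h)-\gamma(h-\delta,\tilde h-\delta)=\int_0^\delta\kappa(h-s,\tilde h-s)\,ds.
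\]
Dividing by $\delta$ and letting $\delta\downarrow0$ shows that the continuous
function $\kappa$ vanishes on $[0,1]^2$ if $\gamma$ does. The converse is clear.
Now apply \eqref{eq:CH} to each argument of $\kappa$.

(b) By Lemma~\ref{lem:smooth} and Corollary~\ref{cor:proj},
$U_tD^{r-1}Y(t+h)=\uC\eta(t,h)$. The claim is then \eqref{eq:short}, together with
$\uC\bB=C_q$.
\end{proof}

This completes the proof of the main result. It remains to prove the two
supplementary statements.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
(A.1) follows from the construction and Lemma~\ref{lem:smooth}. (A.3) follows from
Corollary~\ref{cor:proj}, since $e^{\bA h}\to0$ as $h\to\infty$.

For (A.2), note that $H(i\lambda)$ is the Fourier transform of
$\bC e^{\bA t}\bB\mathbf 1_{\{t\ge0\}}$. So \eqref{eq:iso} and Plancherel's theorem
give $f(\lambda)=(2\pi)^{-1}H(i\lambda)\Sigma_LH(i\lambda)^*$. By
\eqref{eq:stable}, $g(\lambda)=(1+\lambda^2)^rf(\lambda)$ is continuous and positive
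definite. Since $z^rH(z)\to C_q$ as $|z|\to\infty$, it tends to
$(2\pi)^{-1}C_q\Sigma_LC_q^\top>0$ as $|\lambda|\to\infty$. Hence there are
constants $0<c_1<c_2$ with $c_1I\le g(\lambda)\le c_2I$ for all $\lambda$. Given
$u\in\mathbb C^S$, let $v\in\mathbb C^k$ have $v_S=u$, $v_T=-g_{TT}^{-1}g_{TS}u$ and
all other entries zero. Then
\[
 u^*\big(g_{SS}-g_{ST}g_{TT}^{-1}g_{TS}\big)u=v^*gv\ge c_1\|u\|^2
 \ge\frac{c_1}{c_2}\,u^*g_{SS}u.
\]
Dividing by $(1+\lambda^2)^r$ and substituting $f_{SS}^{-1/2}u$ for $u$ gives (A.2)
with $\varepsilon=c_1/c_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tf}]
By \eqref{eq:CH}, we may replace $e^{\bA h}$ in \eqref{eq:glob} by $(wI-\bA)^{-1}$.
The resolvent identity and \eqref{eq:G} give
\[
 (z-w)\,\bC(wI-\bA)^{-1}G(z)=H(w)H(z)^{-1}-I_k.
\]
Next, $\bA\Pi_p(z)=z\Pi_p(z)-\bB P(z)$ and $\uC\,\Pi_p(z)=z^{r-1}Q(z)$, so that
\[
 \uC\bA G(z)=z^rI_k-C_qH(z)^{-1}.
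\]
As $a\ne b$, the first two equivalences follow from \eqref{eq:glob} and
\eqref{eq:loc}. The third follows from Theorem~\ref{thm:undir}(a) by applying
\eqref{eq:CH} in each variable. The fourth is Theorem~\ref{thm:undir}(b).
\end{proof}

\section{Conclusion}

Both forms of Granger non-causality ask whether a given linear function of the
state lies in the past of a subprocess. By duality, this is a question about
bounded solutions of a differential equation with constant coefficients, and the
answer is a zero entry of $c^\top\Pi_p(z)Q(z)^{-1}$. The equations of
Fasen-Hartmann and Schenk state that the Laurent coefficients of this entry vanish.
The undirected edges are then read off from the covariance of the prediction
error. Beyond the state equation itself, the only probabilistic input is the
isometry \eqref{eq:iso}, which explains why the graphs depend on the L\'evy process
through $\Sigma_L$ alone.

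\end{document}
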